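\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Zv}{\Z[v^{\pm1}]}
\newcommand{\ZZ}{\widehat{\Z[v]}_2}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\fk}{\mathbf k}
\newcommand{\fn}{\mathbf n}
\newcommand{\e}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Finite differences and universal invariants]{Finite differences and universal $sl_2$ invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quantum invariants, cyclotomic expansion, Habiro ring, finite differences}

\begin{abstract}
Beliakova, Blanchet and Le proved that the normalized quantum invariants of a $3$--manifold with $|H_1|=2$ are the values of one element of a cyclotomic completion of $\Z[v^{\pm1}]$. Their proof rests on Habiro's integrality theorem for links and on $q$--hypergeometric identities. We give an elementary proof in which a single degree count replaces both. Habiro's integrality theorem is reproved on the way, directly from the $R$--matrix.
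\end{abstract}

\maketitle

\section*{Introduction}

The quantum $sl_2$ invariants of a closed oriented $3$--manifold are complex numbers indexed by roots of unity. Habiro \cite{Ha} showed that for an integral homology sphere they are the values of one series with integral coefficients. Beliakova, Blanchet and Le \cite{BBL} obtained such a series for manifolds with $H_1=\Z/2\Z$. This paper gives a simpler proof of their theorem.

\subsection{Universal invariants}
Let $q=v^2$. Call a root of unity {\em admissible} if its order is odd or divisible by $4$. The admissible roots are exactly the zeros of the polynomials
$$D_k=(-v^2;-v)_{2k}=\prod_{j=1}^k(1-v^{2j+1})(1+q^j),\qquad k\ge0 .$$
Hence the elements of
$$\ZZ=\varprojlim_k\ \Zv/(D_k)$$
can be evaluated at every admissible root $\zeta$. Let $\tau'_M(\zeta)$ be the quantum invariant of $M$ at $v=\zeta$, divided by that of the lens space $L(2,1)$. Here the $SO(3)$ invariant is used if the order of $\zeta$ is odd, and the $sl_2$ invariant otherwise. The formulas are recalled in Section \ref{norm}.

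\begin{Thm}[{\cite[Theorem 2]{BBL}}]\label{main}
Let $M$ be a closed oriented $3$--manifold with $H_1(M,\Z)=\Z/2\Z$. There is a unique $I_M\in\ZZ$ such that $I_M(\zeta)=\tau'_M(\zeta)$ for all admissible $\zeta$. In particular, $I_M$ is an invariant of $M$.
\end{Thm}

\subsection{The method}
The proof in \cite{BBL,BBL2} has two hard ingredients. The first is Habiro's theorem \cite[Theorem 8.2]{Ha} on the divisibility of the cyclotomic coefficients of an algebraically split link. It depends on the theory of bottom tangles and on the structure of the center of a completed integral form of the quantum group. The second is the exact computation of certain Laplace transforms by the Sears--Carlitz transformation. The later treatments \cite{Le,BBuL,BCL} also rely on Habiro's theorem, and use an identity of Andrews for the second step.

Both ingredients serve only to bound orders of vanishing at roots of unity. To obtain these bounds we put $v=\zeta e^h$. The entries of the $R$--matrix, suitably normalized, and the Gaussians of the Laplace transform then share one property: the coefficient of $h^m$ is a quasi--polynomial of degree at most $2m$. The quantities to be estimated are finite differences of such functions or of their sums. Differences lower the degree, so the first coefficients vanish. This is Lemma \ref{count}.

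We use no integral form of the quantum group, no bottom tangles, no $q$--series identity, and no result on cyclotomic completions. We assume only the standard construction of the colored Jones polynomial and of the quantum invariants, the basic facts about surgery, and the diagonalizability of odd indefinite unimodular lattices. A reader who takes Habiro's theorem as known, as \cite{BBL} does, can skip Section \ref{habiro} and parts (b), (c) of Lemma \ref{ex}.

\subsection{Related work}
The series for $I_M$ and the Laplace transform are those of \cite{BBL}, where the method is traced to earlier work of Le. The basis $B_k$ and its dual basis are Habiro's \cite{Ha}. For $b=\pm1$, Lemma \ref{poles} is contained in \cite[Theorem 2.2]{BCL}, with a different proof. Lemma \ref{top} is a standard diagonalization (compare \cite{Oh,BBL}), and the proof of Lemma \ref{unique} is a version of an argument of Habiro \cite{Ha1}.

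Degree bounds of our type at $\zeta=1$ go back to Melvin and Morton \cite{MM}; see also Rozansky \cite{Ro}. For knots, Garoufalidis and Wheeler \cite{GW} expand the state sum at all roots of unity and obtain a one--sided cyclotomic expansion without Habiro's theorems. Reflection symmetry in the color is studied by Martel and Willetts \cite{MW}. Fang and Zhou \cite{FZ} combine this symmetry with localization at cyclotomic polynomials to get two--sided expansions for knots, starting from integrality results for the center of the quantum group. Theorem \ref{main} needs a joint estimate for all components of a link. What is new here is the derivation of this estimate, and of the one for the Laplace transform, from the degree count.

\subsection{Plan of the paper}
Section \ref{diff} contains the degree count. We apply it to the colored Jones polynomial in Section \ref{habiro} and to the Laplace transform in Section \ref{laplace}. Theorem \ref{main} is proved in Section \ref{final}.

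\section{Finite differences}\label{diff}

\subsection{Notation}
Put $\{n\}=v^n-v^{-n}$, $[n]=\{n\}/\{1\}$ and $\{k\}!=\{1\}\cdots\{k\}$. Recall that the $q$--binomial coefficients $\{t+1\}\cdots\{t+k\}/\{k\}!$ lie in $\Zv$ for all $t\in\Z$. Since cyclotomic polynomials are monic, divisibility in $\Zv$ by a product of them can be checked by comparing orders of vanishing at roots of unity.

Fix a root of unity $\zeta$, admissible or not. Throughout the paper, $r$ is the order of $\zeta^2$. The substitution $v=\zeta e^h$ embeds $\Q(v)$ in $\C((h))$, and $\ord$ denotes the order in $h$. For $j\neq0$, the order of $\{j\}$ is $1$ if $r\mid j$ and $0$ otherwise. Thus
$$\ord\,\{k\}!=\lfloor k/r\rfloor .$$

\subsection{The degree count}
For $d\in\Z$, let $\cP_d$ be the space of functions
$$f=\sum_{m\ge0}f_mh^m:\ \Z^s\to\C[[h]]$$
such that, on each coset of $r\Z^s$, the coefficient $f_m$ is a polynomial of degree at most $2m+d$. In particular $f_m=0$ if $2m+d<0$. The number $s$ of variables will be $1$ or $2$. Each $\cP_d$ is a $\C[[h]]$--module stable under translations, $\cP_0$ is a ring, and $h\cP_d\subset\cP_{d-2}$. Let $S$ be the shift, $(Sf)(n)=f(n+1)$.

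\begin{lem}\label{count}
Let $f\in\cP_d$ be a function of one variable, and let $Q=\prod_j(S-q^j)$, where $j$ runs over $N$ consecutive integers. Then all values of $Qf$ have order at least $(\lfloor N/r\rfloor-d)/2$.
\end{lem}

\begin{proof}
Each factor of $Q$ preserves every $\cP_d$. A product of $r$ consecutive factors equals $S^r-1$ modulo $h$. Since $S^r-1$ lowers the degree on each coset, this product maps $\cP_d$ to $\cP_{d-1}$. Hence $Qf\in\cP_{d-\lfloor N/r\rfloor}$.
\end{proof}

\subsection{Functions to which the count applies}
Call a function $\varphi$ on $\Z^2$ {\em symmetric} if $\varphi(x,y)=\varphi(-1-y,-1-x)$. Examples are $q^{y-x}$, which lies in $\cP_0$, and
$$w_m(x,y)=v^{m(x-y)}\prod_{j=1}^m\frac{\{x+j\}\{y+1-j\}}{\{j\}},\qquad m\ge0,$$
which takes values in $\Zv$. If $\varphi$ is symmetric, so is $\varphi(x+t,y-t)$ for $t\in\Z$. Let $T\varphi$ be the odd function on $\Z$ given for $n\ge0$ by
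\begin{equation}\label{T}
T\varphi(n)=\sum_{x=0}^{n-1}v^{n-1-2x}\,\varphi(x,n-1-x).
\end{equation}

\begin{lem}\label{ex}
{\rm(a)} The function $g_b(a)=v^{-2a^2/b}$ lies in $\cP_0$ if $b=\pm1$, or if $b=2$ and $\zeta$ is admissible.

{\rm(b)} The function $w_m$ lies in $\cP_0$, and its values are divisible by $h^{\lfloor m/r\rfloor}$.

{\rm(c)} If $\varphi\in\cP_0$ is symmetric, then $v^{-n}\,T\varphi(n)$ lies in $\cP_1$.
\end{lem}

\begin{proof}
(a) We have $g_b(a)=\zeta^{-2a^2/b}\exp(-2a^2h/b)$, so it suffices that the first factor be $r$--periodic. This is clear for $b=\pm1$. For $b=2$ it amounts to $\zeta^{r^2}=1$. This holds for admissible $\zeta$, because either $\zeta^r=1$, or $\zeta^r=-1$ and $r$ is even.

(b) Up to a constant factor in $\pm v^{\Z}$, the function $\{m\}!\,w_m$ equals
$$\prod_{j=1}^m(q^{x+j}-1)(q^{j-1-y}-1).$$
Fix a coset of $r\Z^2$ and put $p=\lfloor m/r\rfloor$. The coefficient of $h^i$ in this product is a polynomial of degree at most $i$. It is zero for $i<2p$, since at least $2p$ factors are divisible by $h$. Now $\{m\}!$ is $h^p$ times a unit of $\C[[h]]$, and $i\le2(i-p)$ for $i\ge2p$. Both claims follow.

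(c) For $n<0$, read $\sum_{x=0}^{n-1}$ as $-\sum_{x=n}^{-1}$. The map $(x,y)\mapsto(-1-y,-1-x)$ preserves $y-x$ and matches the terms for $n$ with those for $-n$. Hence \eqref{T} holds for all $n\in\Z$. The coefficient of $h^m$ in $v^{-1}q^{-x}\varphi(x,n-1-x)$ is a linear combination of functions $\xi^xx^i\,\eta^nn^j$ with $\xi^r=\eta^r=1$ and $i+j\le2m$. Write $\xi^xx^i=P(x+1)-P(x)$, where $P$ is $\xi^x$ times a polynomial of degree at most $i+1$. Summation replaces $\xi^xx^i$ by $P(n)-P(0)$, so it raises the degree by at most one.
\end{proof}

\section{Habiro's integrality theorem}\label{habiro}

\subsection{Cyclotomic expansion}
Let $L=L_1\cup\dots\cup L_l$ be a link in $S^3$ whose framings and linking numbers are all zero. Let $J_L(\fn)$ be its Jones polynomial with $L_i$ colored by the irreducible module $V_{n_i}$ of dimension $n_i$, normalized to be $[n]$ for the unknot. It lies in $\Zv$, as Lemma \ref{state} below also shows. Extend $J_L$ to $\Z^l$ as a function that is odd in each variable. For $k\ge0$, the function
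$$B_k(n)=\frac{\{n-k\}\{n-k+1\}\cdots\{n+k\}}{\{2k+1\}!}\in\Zv$$
is odd, vanishes for $|n|\le k$, and equals $1$ at $n=k+1$. By triangularity there are unique $A_\fk\in\Zv$ such that
\begin{equation}\label{exp}
J_L(\fn)=\sum_{k_1,\dots,k_l\ge0}A_\fk\prod_{i=1}^lB_{k_i}(n_i).
\end{equation}

\begin{thm}[Habiro]\label{div}
The coefficient $A_\fk$ is divisible in $\Zv$ by
$$\frac{\{2k_1+1\}!}{\{1\}}\prod_{i=2}^l\{k_i\}!\,.$$
\end{thm}

Any component may of course be taken as the first. We deduce the theorem from the following form of the usual state sum, which is derived in Section \ref{statesum}.

\begin{lem}\label{state}
There are a set $\cC$, units $u_c\in\pm v^\Z$ and functions $\varphi_{c,i}$ on $\Z^2$, for $c\in\cC$ and $1\le i\le l$, with the following properties.

{\rm(a)} Each $\varphi_{c,i}$ is the product of an integral power of $q^{y-x}$ and finitely many functions $w_m(x+t,y-t)$ with $t\in\Z$. Only finitely many $c$ have all their indices $m$ below a given bound.

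{\rm(b)} For all $x,y\ge0$ and $\fn\in\Z^l$ with $n_1=x+y+1$,
$$\frac{J_L(\fn)}{[n_1]}=\sum_{c\in\cC}u_c\,\varphi_{c,1}(x,y)\prod_{i=2}^lT\varphi_{c,i}(n_i),$$
and only finitely many terms are nonzero.
\end{lem}

\subsection{Proof of Theorem \ref{div}}
For a function $f$ on $\Z$, put
$$\Lambda_kf=\frac12\Big((S-S^{-1})\,S^{-k}\prod_{j=-k}^{k-1}(S-v^{2j+1})\,f\Big)(0).$$
Then $\Lambda_kB_p$ is $1$ for $p=k$ and $0$ otherwise. Indeed, $\Lambda_kf$ is $\frac12(f(k+1)-f(-k-1))$ plus a combination of values $f(n)$ with $|n|\le k$, which settles the case $p\ge k$. For $p<k$, the function $B_p$ is a combination of the $v^{(2j+1)n}$ with $-k\le j<k$, and $\Lambda_k$ kills these. Therefore
$$A_\fk=(\Lambda_{k_1}\otimes\dots\otimes\Lambda_{k_l})J_L .$$
Fix any root of unity $\zeta$. By Lemma \ref{ex}(b), the symmetric functions $\varphi_{c,i}$ lie in $\cP_0$.

\smallskip\noindent{\em The components $L_2,\dots,L_l$.}
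By Lemma \ref{ex}(c), $T\varphi_{c,i}=v^ng$ with $g\in\cP_1$. Since $(S-v^{2j+1})(v^ng)=v^{n+1}(S-q^j)g$, Lemma \ref{count} gives
$$\ord\Lambda_kT\varphi_{c,i}\ge\frac{\lfloor2k/r\rfloor-1}2\ge\lfloor k/r\rfloor-\frac12 .$$
Orders are integers, so $\alpha_c=u_c\prod_{i\ge2}\Lambda_{k_i}T\varphi_{c,i}$ satisfies
\begin{equation}\label{closed}
\ord\alpha_c\ge\sum_{i\ge2}\ord\,\{k_i\}!\,.
\end{equation}

\smallskip\noindent{\em The component $L_1$.}
Let $f(n_1)$ be the odd function obtained by applying $\Lambda_{k_2},\dots,\Lambda_{k_l}$ to the other variables of $J_L$. The series
$$\Phi=\sum_c\alpha_c\,\varphi_{c,1}$$
converges $h$--adically, uniformly on $\Z^2$, because a term that involves $w_m$ is divisible by $h^{\lfloor m/r\rfloor}$. So $\Phi$ is symmetric and lies in $\cP_0$. By Lemma \ref{state}(b), $\Phi(x,y)=f(n)/[n]$ whenever $x,y\ge0$ and $n=x+y+1$. In particular $\Phi(x,y)=\Phi(0,x+y)$ for $x,y\ge0$. This identity extends to all of $\Z^2$, since the coefficients of both sides are polynomials on each coset of $r\Z^2$. Together with the symmetry, it gives
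$$\Phi(0,n-1)=\Phi(-n,-1)=\Phi(0,-n-1).$$
Thus $\{n\}\Phi(0,n-1)$ is odd, and so it equals $\{1\}f(n)$ for all $n\in\Z$. Hence
\begin{equation}\label{open}
\{1\}A_\fk=\sum_c\alpha_c\,\Lambda_{k_1}\big(\{n\}\,\varphi_{c,1}(0,n-1)\big).
\end{equation}

By the integrality of $q$--binomial coefficients, $w_m(t,n-1-t)$ is a Laurent polynomial in $q^n$ over $\Zv$. So $\{n\}\varphi_{c,1}(0,n-1)$ is a $\Zv$--linear combination of functions $v^{(2a+1)n}$ with $a\in\Z$. These are eigenfunctions of $S$, and
\begin{align*}
2\Lambda_k\big(v^{(2a+1)n}\big)&=\{2a+1\}\prod_{j=0}^{k-1}\{a-j\}\{a+j+1\}\\
&=\{2k+1\}!\,\big(v^{a-k}B_k(a+1)+v^{-a-k-1}B_k(a)\big),
\end{align*}
because $\{2a+1\}=v^{a-k}\{a+k+1\}+v^{-a-k-1}\{a-k\}$. Now \eqref{closed} and \eqref{open} give
$$\ord\big(\{1\}A_\fk\big)\ge\ord\,\{2k_1+1\}!+\sum_{i\ge2}\ord\,\{k_i\}!\,.$$
Since $\zeta$ was arbitrary, the theorem follows. \qed

\subsection{Proof of Lemma \ref{state}}\label{statesum}
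We recall the definition of $J_L$ for a closed braid with the blackboard framing \cite{RT,KM}. The module $V_n$ has a basis $e_{x,y}$, where $x,y\ge0$ and $x+y=n-1$, with
$$He_{x,y}=(y-x)e_{x,y},\qquad Ee_{x,y}=e_{x-1,y+1},\qquad Fe_{x,y}=[x+1][y]\,e_{x+1,y-1}.$$
Vectors with a negative index are zero. Strands are oriented upwards. A positive crossing acts by $R$ followed by the flip, and a negative crossing by the inverse map, where
$$R=v^{H\otimes H/2}\,\Theta_+,\qquad R^{-1}=\Theta_-\,v^{-H\otimes H/2},$$
$$\Theta_\pm=\sum_{m\ge0}(\pm1)^mv^{\pm m(m-1)/2}\,E^m\otimes\frac{\{1\}^{2m}F^m}{\{m\}!}.$$
In both cases $E$ acts on the overpass and $F$ on the underpass. Note that
$$\frac{\{1\}^{2m}F^m}{\{m\}!}\,e_{x,y}=v^{m(y-x)}\,w_m(x,y)\,e_{x+m,y-m}.$$
Closing a strand on the right means taking the partial trace against $v^H$. If the first strand belongs to $L_1$ and all the others are closed, the resulting operator on $V_{n_1}$ is the scalar $J_L(\fn)/[n_1]$.

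Present $L$ in this way. By conjugations and Markov stabilizations, arrange that each component has writhe zero. The number $s_i$ of strands of $L_i$ is then odd, because they are permuted by an $s_i$--cycle which is an even permutation.

\smallskip\noindent{\em The states.}
The diagonal entry of our operator at $e_{x,y}$ is a sum over labelings of the edges of the closed diagram by basis vectors. Choose a base edge on each $L_i$, call its label $(x_i,y_i)$, and put $\mu_i=y_i-x_i$. On $L_1$ choose the edge containing the first closing arc, so that $(x_1,y_1)=(x,y)$. The labels on $L_i$ have the form $(x_i+c,y_i-c)$, where $c$ is an integer function on the edges that vanishes on the base edges. In a nonzero term, at each crossing $c$ increases along the underpass and decreases along the overpass by the same number $m\ge0$. Let $\cC$ be the set of all such functions $c$. Each of them is determined by its numbers $m$.

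Up to a factor in $\pm v^\Z$ depending only on $c$, a crossing of sign $\e$ at which $L_i$ passes under $L_j$ contributes
\begin{equation}\label{cross}
v^{\e(\mu_i-2c')(\mu_j-2c'')/2}\;v^{m\mu_i}\;w_m(x_i+t,y_i-t).
\end{equation}
Here $t$ is the value of $c$ on the incoming edge of the underpass, and $c',c''$ are its values on the {\em marked} edges of the underpass and the overpass. The marked edges are the outgoing ones if $\e=1$ and the incoming ones if $\e=-1$. Up to a factor of the same kind, the closing arcs contribute $v^{(s_1-1)\mu_1}\prod_{i\ge2}v^{s_i\mu_i}$.

We may sum independently over all $c\in\cC$ and all $x_i,y_i\ge0$ with $x_i+y_i=n_i-1$, $i\ge2$. Indeed, suppose some label has a negative entry. Then, going around its component, we meet an underpass where the first entry goes from negative to nonnegative, or the second from nonnegative to negative. The factor $w_m$ vanishes there.

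\smallskip\noindent{\em The exponents.}
Multiply the powers of $v$ in \eqref{cross} over all crossings. The part of the exponent that is quadratic in the $\mu_i$ vanishes, since the linking matrix is zero. The constant part is an integer. We claim that the coefficient of $\mu_i$ is even. Modulo $2$, it is a sum over the passages of $L_i$ through crossings. Each passage contributes the value of $c$ on the marked edge of the other strand, plus $m$ if $L_i$ passes under.

Push the projection of $L_i$ slightly to its left. Where $L_i$ passes over, the new curve crosses the marked edge of the other strand. Where $L_i$ passes under, it crosses the unmarked edge, on which $c$ differs by $\pm m$. So our sum is the mod $2$ intersection number of this curve with the union of the edges on which $c$ is odd. That union is a mod $2$ cycle in the plane, since the four values of $c$ at a crossing have even sum. The claim follows.

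Including the closing arcs, the coefficient of $\mu_1$ is even and that of $\mu_i$ is odd for $i\ge2$. Hence each term has the form
$$u_c\,\varphi_{c,1}(x,y)\prod_{i\ge2}v^{y_i-x_i}\varphi_{c,i}(x_i,y_i),$$
with $\varphi_{c,i}$ as in (a). Summation over the $(x_i,y_i)$ gives (b). \qed

\section{Laplace transform}\label{laplace}

In this section $b\in\{1,-1,2\}$.

\subsection{Poles}
The Laplace transform is the $\Q(v)$--linear map
$$\cL_b:\Q(v)[z^{\pm1}]\to\Q(v),\qquad z^a\mapsto g_b(a)=v^{-2a^2/b}.$$
Equivalently, $\cL_b(G)=(G(S)g_b)(0)$. Put
$$G_k(z)=\frac{z^{-k}}{\{2k+1\}!}\prod_{j=-k}^k(z-q^j),\qquad \omega_b(k)=\frac{\cL_b(G_k)}{\cL_b(G_0)}=\frac{\{1\}}{v^{-2/b}-1}\,\cL_b(G_k).$$
Note that $G_k(q^n)=v^nB_k(n)$.

\begin{lem}\label{poles}
If $b=\pm1$ or $\zeta$ is admissible, then $\{k\}!\,\omega_b(k)$ has no pole at $\zeta$. If $\zeta$ is not admissible, then $\{2k+1\}!\,\omega_2(k)/\{1\}$ has no pole at $\zeta$.
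\end{lem}

\begin{proof}
Let $p=\lfloor(2k+1)/r\rfloor$. In the first case, Lemmas \ref{count} and \ref{ex}(a) give
$$\ord\cL_b(G_k)\ge\lceil p/2\rceil-p=-\lfloor k/r\rfloor,$$
and $v^{-2/b}-1$ divides $\{1\}$. In the second case, the only denominator is $v^{-1}-1$, and $\zeta\ne1$.
\end{proof}

\subsection{Gauss sums}
Let $v=\zeta\neq1$ be admissible, so that $r>1$. If $r$ is even, let $\sum'$ denote the sum over $0<n<r$, and fix a square root $q^{1/4}$ of $\zeta$. If $r$ is odd, let $\sum'$ denote the sum over odd $n$ with $0<n<r$. Put
$$Z_b={\sum_n}'q^{b(n^2-1)/4}[n]^2 .$$
These are the nonzero normalizing factors in the definition of $\tau'_M$.

\begin{lem}\label{gauss}
If $2k+1<r$, then at $v=\zeta$ we have
$${\sum_n}'q^{b(n^2-1)/4}\,[n]B_k(n)=\omega_b(k)\,Z_b .$$
\end{lem}

\begin{proof}
Let $X$ be the set of all residues modulo $2r$ if $r$ is even, and of the odd ones if $r$ is odd. Put $\gamma_b=\sum_{n\in X}q^{b(n^2-1)/4}$. Completing the square gives
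$$\sum_{n\in X}q^{b(n^2-1)/4}q^{an}=\gamma_b\,g_b(a),$$
provided that the shift by $2a/b$ preserves $X$. This proviso fails only if $b=2$ and $a,r$ are odd. In that case $\zeta^r=1$, so we may replace $a$ by $a+r$ without changing either side.

Since $2k+1<r$, the coefficients of $G_k$ are defined at $\zeta$. The function $\{n\}B_k(n)=G_k(q^n)+G_k(q^{-n})$ is even and $r$--periodic, and it vanishes at multiples of $r$. Therefore
$${\sum_n}'q^{b(n^2-1)/4}\{n\}B_k(n)=\sum_{n\in X}q^{b(n^2-1)/4}G_k(q^n)=\gamma_b\,\cL_b(G_k).$$
Divide this by the same identity for $k=0$.
\end{proof}

\section{Manifolds with $|H_1|=2$}\label{final}

\subsection{Normalization}\label{norm}
Let $H_1(M,\Z)=\Z/2\Z$. By Lemma \ref{top} below, $M$ is obtained from a link $L$ as in Section \ref{habiro} by surgery with coefficients $b_1=2$ and $b_2,\dots,b_l=\pm1$. For admissible $\zeta\ne1$, put
$$Z={\sum_{n_1}}'\cdots{\sum_{n_l}}'J_L(\fn)\prod_{i=1}^lq^{b_i(n_i^2-1)/4}[n_i]\qquad\text{at }v=\zeta.$$
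The quantum invariant of $M$ is $Z/\prod_iZ_{\operatorname{sign}b_i}$, and it does not depend on the surgery presentation \cite{KM,Tu}. That of $L(2,1)$ is $Z_2/Z_1$. Thus
\begin{equation}\label{tau}
\tau'_M(\zeta)=\frac{Z}{Z_{b_1}\cdots Z_{b_l}} .
\end{equation}
At $\zeta=1$ we use the usual convention $\tau'_M(1)=1$.

\subsection{Proof of Theorem \ref{main}}
The next proposition gives the existence of $I_M$. Uniqueness, and with it independence of $L$, follows from Lemma \ref{unique}.

\begin{pro}\label{series}
The term $t_\fk=A_\fk\prod_i\omega_{b_i}(k_i)$ lies in $D_k\,\Zv$, where $k=\max k_i$. The element
$$I_M=\sum_\fk t_\fk\in\ZZ$$
satisfies $I_M(\zeta)=\tau'_M(\zeta)$ for all admissible $\zeta$.
\end{pro}

\begin{proof}
All denominators are products of cyclotomic polynomials, up to units. So for the first claim it suffices to show that $\ord t_\fk\ge\ord D_k$ at each root of unity $\zeta$.

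If $\zeta$ is not admissible, Theorem \ref{div} and Lemma \ref{poles} give $\ord t_\fk\ge0=\ord D_k$. If $\zeta$ is admissible, apply Theorem \ref{div} with a component for which $k_i=k$ in the first place. With Lemma \ref{poles} we get
\begin{equation}\label{ordD}
\ord t_\fk\ge\ord\frac{\{2k+1\}!}{\{1\}\,\{k\}!}=\ord D_k .
\end{equation}
The equality holds because the quotient is a unit times $D_k\prod_{j=1}^k(1+v^{2j+1})$, and the last product has no admissible zero. This proves the first claim, so the series converges in $\ZZ$.

Since $D_k(1)=0$ for $k\ge1$, we have $I_M(1)=A_{\mathbf 0}=J_L(1,\dots,1)=1$. Now let $\zeta\neq1$ be admissible. If $2k+1\ge r$, then $A_\fk(\zeta)=0$ by Theorem \ref{div}. Also $t_\fk(\zeta)=0$ by \eqref{ordD}, since $\lfloor(2k+1)/r\rfloor>\lfloor k/r\rfloor$. Substitute \eqref{exp} into \eqref{tau}. Only the terms with $2k+1<r$ remain, and Lemma \ref{gauss} turns them into $t_\fk(\zeta)$.
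\end{proof}

\begin{lem}\label{top}
The manifold $M$ has a surgery presentation whose linking matrix is diagonal with entries $2,\pm1,\dots,\pm1$.
\end{lem}

\begin{proof}
Take any integral surgery presentation, and let $\Gamma$ be the lattice defined by its linking matrix. Then $\Gamma^*/\Gamma\cong\Z/2\Z$. We may add summands $\langle\pm1\rangle$ to $\Gamma$ by adding split unknots, and change its basis by handle slides and reversals of orientation.

Choose $x\in\Gamma^*\setminus\Gamma$. Then $2x\cdot x\in\Z$. But $x\cdot x\notin\Z$, since otherwise $x\in\Gamma^{**}=\Gamma$. By adding summands $\langle\pm1\rangle$ to $\Gamma$ and their generators to $x$, we arrange that $x\cdot x=1/2$. The vector $2x\in\Gamma$ has square $2$ and pairs evenly with $\Gamma$, so it spans an orthogonal summand. Its complement is unimodular. After adding $\langle1\rangle\oplus\langle-1\rangle$, the complement is odd and indefinite, hence a sum of lattices $\langle\pm1\rangle$ \cite[Chapter V, Theorem 4]{Se}.
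\end{proof}

\begin{lem}\label{unique}
An element $f\in\ZZ$ that vanishes at all admissible roots is zero.
\end{lem}

\begin{proof}
Represent $f$ by $f_k\in\Zv$ with $f_{k+1}\equiv f_k \pmod{D_k}$. If $f\ne0$, there are $k$ and an admissible $\zeta$ at which $m=\ord f_k<\ord D_k$. For $j\ge k$, write $f_j=(v-\zeta)^mP_j$ with $P_j\in\Z[\zeta][v^{\pm1}]$. Then $a=P_j(\zeta)$ is nonzero and independent of $j$.

Let $p$ be an odd prime not dividing the order of $\zeta$, and let $\xi$ be a primitive $p$--th root of unity. The root $\zeta\xi$ is admissible, so $P_j(\zeta\xi)=0$ for large $j$. Hence $1-\xi$ divides $a$ in the ring of algebraic integers, and $p$ divides the norm of $a$. This cannot hold for infinitely many $p$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\medskip\noindent{\bf Example.}
For the figure eight knot, $A_k=\{2k+1\}!/\{1\}$. Surgery with coefficient $2$ gives $t_0=1$ and
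$$t_1=\frac{v^{-4}-[3]v^{-1}+[3]-v^{-1}}{v^{-1}-1}=v^{-3}(1+v^2)(1-v^3).$$
These are the first two terms of the series $\sum_kv^{-k(k+2)}D_k$ found in \cite{BBL}.

\medskip\noindent{\bf Remark.}
The same count applies to the spin and cohomological refinements, although Theorem \ref{main} does not need them. For even $r$, the refined invariant $\tau'_{M,\sigma_\e}$ is obtained by restricting $Z$ to $n_1\equiv\e$ and $n_2\equiv\dots\equiv n_l\equiv r/2\pmod 2$. The latter restriction does not affect Lemma \ref{gauss}, since $n\mapsto n+r$ multiplies $q^{\pm n^2/4}$ by $(-1)^{n+r/2}$. For $\eta=0,1$, define a series $I^\eta$ like $I_M$, but keep only the monomials $z^a$ with $a\equiv\eta\pmod2$ in the numerator $\cL_2(G_{k_1})$ of $\omega_2(k_1)$. The corresponding part of $g_2$ lies in $\cP_0$ when $r$ is even. So \eqref{ordD} holds for the terms of $I^\eta$ at these roots, while Theorem \ref{div} and the case $b=\pm1$ of Lemma \ref{poles} leave only the denominator $1-v$. Hence the term of $(1-v)I^\eta$ with index $\fk$ lies in $(1+q)\cdots(1+q^k)\Zv$. Completing the square gives
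$$\tau'_{M,\sigma_\e}(\zeta)=\big(\gamma_2^{\e}\,I^0(\zeta)+\gamma_2^{\e+1}\,I^1(\zeta)\big)/\gamma_2,$$
where $\gamma_2^\e$ is the part of $\gamma_2$ with $n\equiv\e\pmod 2$.

\end{document}
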